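\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}

\title{Fastest Mixing and Cutoff for All Edge Weights\\ on the Multitype Configuration Model}
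\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a multiplex directed configuration model, Fernley and Gerencs\'er minimised the total variation distance to stationarity over doubly stochastic walks with one probability per layer. Under two assumptions they found a Gaussian limit. We remove both assumptions. For irregular models we obtain the optimal error $\log\log N/\sqrt{\log N}$, even when the probabilities may change with time. For regular models the profile is instead of Poisson type, and it is random.

We then let every edge have its own probability, bounded below and chosen after seeing the graph. With high probability all of these chains have cutoff simultaneously from a typical vertex. For irregular models with degrees at least three and no rare types, the entropy maximiser again has the best profile from the worst vertex.
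\end{abstract}

\section{Introduction}

We work with the multiplex network of \cite{FG}. Fix a number $I$ of \emph{layers} and a set $\mathbb D$ of \emph{types} $\alpha=(\alpha_i^+,\alpha_i^-)_{i\in[I]}$ with entries in $\{1,\dots,\Delta\}$. Of the vertices in $[N]$, $k(\alpha)$ have type $\alpha$, and each of these carries $\alpha_i^+$ tails and $\alpha_i^-$ heads in layer $i$. Layer $i$ must have equally many tails and heads, say $m_i\in[N,\Delta N]$. A \emph{configuration} $\omega$ consists of a bijection from tails to heads in each layer, and we choose it uniformly. We name an edge by its tail $a$. It runs from the vertex $a^-$ carrying $a$ to the vertex $a^+$ carrying $\omega(a)$. All degrees are at most $\Lambda=\Delta I$.

A \emph{kernel} $Q$ gives each edge a weight $Q(a)\ge0$, with total weight $1$ leaving and entering every vertex. It defines a walk $(X_k)$, crossing edges $a_1,a_2,\dots$, for which the uniform law $\pi$ is stationary. The \emph{layer walks} are the kernels that give the same weight $p_i$ to all edges of layer $i$, so they are indexed by
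\[
\sP=\Big\{p\in[0,1]^I:\ \sum_i p_i\alpha_i^+=\sum_i p_i\alpha_i^-=1\ \text{ for all }\alpha\in\mathbb D\Big\}.
\]
The weight of a path is the product of its edge weights, so the first $t$ steps of the walk have weight $e^{-S_t}$, where $S_t=-\sum_{k\le t}\log Q(a_k)$. The entropy, dynamical variance, cutoff time and window of $Q$ are
\begin{equation}\label{eq:par}
\mu_Q=\frac1N\sum_aQ(a)\log\frac1{Q(a)},\quad
\sigma_Q^2=\lim_{t\to\infty}\frac{\Var_\pi S_t}{t},\quad
t_Q=\frac{\log N}{\mu_Q},\quad
w_Q=\sigma_Q\sqrt{\frac{\log N}{\mu_Q^3}}.
\end{equation}
For $p\in\sP$ we define $\mu_p,\sigma_p,t_p,w_p$ in the same way from the \emph{annealed walk}, which picks a tail according to $p$ and then jumps to the vertex of a uniform head of that layer. The layers that it uses form the layer chain of \cite{FG}, so these are the deterministic parameters of that paper.

The link between path weights and cutoff on random digraphs is due to Bordenave, Caputo and Salez \cite{BCS18,BCS19}. It was made uniform over a part of $\sP$ in \cite{FG}. Other models with prescribed weights are treated in \cite{BS,BL,BP}, and Altschuler \cite{Alt} gives a deterministic criterion for cutoff of the simple random walk. Choosing all edge weights so as to mix fastest is the problem of Boyd, Diaconis and Xiao \cite{BDX}, who optimise the spectral gap of reversible chains. This problem has order $N$ parameters, and its solution depends on the whole graph. We know of no earlier cutoff result on these graphs that allows such weights.

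\subsubsection*{Notation}
Positive constants $c,C$ and $\rho<1$ depend only on $\mathbb D$ and on the parameter $\eta$ below, and may change from line to line. Times are integers and $N$ is large. We write $\mathbb P,\E$ for the randomness of the graph, $\bP,\bE$ for the walk on it, and $\bar\bP$ for the annealed walk started from $\pi$. The norm of $L^2(\pi)$ is $\|\cdot\|$. Finally $\bar\Phi=1-\Phi$ is the Gaussian tail and
\[
\epsilon_N=\frac{\log\log N}{\sqrt{\log N}}.
\]

\section{Main Results}

\begin{definition}
A \emph{schedule} is a sequence of kernels $Q_1,Q_2,\dots$, with $Q_k$ used at step $k$. Its distances to stationarity are
\[
\cD_v(t)=\|Q_1\cdots Q_t(v,\cdot)-\pi\|_{\rm TV},\qquad \cD(t)=\max_v\cD_v(t).
\]
\end{definition}

We assume only that $\sP\ne\emptyset$. A layer on which every $p\in\sP$ vanishes is invisible to layer walks, and we delete all such layers, possibly leaving $I=1$. By convexity there is then a strictly positive $p^0\in\sP$, which we fix. The model is \emph{regular} if all total indegrees and outdegrees equal the same number $d$, and \emph{irregular} otherwise. The subscript $\star$ refers to the maximiser $p_\star$ of $\mu_p$ over $\sP$.

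The main theorem of \cite{FG} assumes that no layer is deleted and that the model is irregular. It says that the left side of \eqref{eq:main} below, for the class of constant schedules, tends to $0$ in probability.

\begin{theorem}\label{thm:irr}
In an irregular model, with high probability
\begin{equation}\label{eq:main}
\sup_{t\ge0}\Big|\inf\cD(t)-\bar\Phi\Big(\frac{t-t_\star}{w_\star}\Big)\Big|\le C\epsilon_N,
\end{equation}
where the infimum is over any class of schedules in $\sP$ that contains the constant schedule $p_\star$. This order is optimal: in Example \ref{ex} the left side is at least $c\epsilon_N$ with high probability.
\end{theorem}

A regular model with $d=1$ is a permutation and never mixes. For the remaining models, define for $\lambda>0$ and $0\le q\le1/2$
\[
\Psi(\lambda,q)=\E\,(1-Y/\lambda)^+,\qquad Y=Y_1+2Y_2,
\]
where $Y_1,Y_2$ are independent Poisson variables with means $(1-2q)\lambda$ and $q\lambda$.

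\begin{theorem}\label{thm:reg}
In a regular model with $d\ge2$, let $\kappa$ be the least $k$ such that two different paths of length $k$ have the same start and the same end. Then
\[
\sup_{t\ge0}\Big|\inf_{p\in\sP}\cD(t)-\Psi\big(d^t/N,\,d^{-\kappa}\big)\Big|\xrightarrow{\ \mathbb P\ }0,
\]
and the same holds for the distance $\cD(t)$ of the simple random walk $p_\star\equiv1/d$.
\end{theorem}

For $\lambda\le1$ we have $\Psi(\lambda,q)=e^{-(1-q)\lambda}$. So the profile sees, for example, whether the graph has a double edge, and it is random. A bounded window was found by Lubetzky and Sly \cite{LS} for the non-backtracking walk on random regular graphs. Chiclana \cite{Chi} obtained the profile $\Psi(\lambda,0)$ when the vertices are permuted afresh at every step.

Next we free the weights from the layers. Let $\sQ_\eta$ be the set of \emph{all} kernels with $Q(a)\ge\eta$ on every edge. The subscript $\bullet$ refers to the maximiser $Q_\bullet$ of $\mu_Q$ over $\sQ_\eta$, which depends on the whole graph.

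\begin{theorem}\label{thm:edge}
Fix $0<\eta\le\frac12\min_ip_i^0$. Suppose that the model is irregular, that all total indegrees and outdegrees are at least $3$, and that $k(\alpha)\ge\eta N$ for all $\alpha\in\mathbb D$. Then with high probability $\sigma_\bullet\ge c$ and
\[
\sup_{t\ge0}\Big|\inf\cD(t)-\bar\Phi\Big(\frac{t-t_\bullet}{w_\bullet}\Big)\Big|\le C\epsilon_N,
\]
where the infimum is over any class of schedules in $\sQ_\eta$ that contains the constant schedule $Q_\bullet$.
\end{theorem}

\begin{corollary}\label{cor:fast}
Suppose that all total indegrees and outdegrees are at least $3$, and fix $\varepsilon\in(0,1)$. Let $\mu_{\max}$ be the largest entropy of any kernel, and $t_{\rm fast}(\varepsilon)$ the first time at which some schedule of kernels has $\cD(t)\le\varepsilon$. Then
\[
(1-\varepsilon-o_{\mathbb P}(1))\frac{\log N}{\mu_{\max}}\le t_{\rm fast}(\varepsilon)\le(1+o_{\mathbb P}(1))\frac{\log N}{\mu_{\max}},
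\]
and a constant schedule achieves the upper bound.
\end{corollary}

These results rest on an estimate that holds for all weights at once. Call a kernel \emph{$\eta$-elliptic} if it is at least $\eta$ on all edges of some set $J$ of layers in which every vertex has indegree and outdegree at least $2$. All its weights are then at most $1-\eta$.

\begin{theorem}\label{thm:all}
Fix $\eta>0$ and let $T=\min\{k:S_k>\log N\}$. With high probability, simultaneously for all $\eta$-elliptic kernels, all $v$, all $t$ and all $0\le r\le\log N$,
\[
\bP_v(T>t+r)-Ce^{-cr}\le\cD_v(t)\le\bP_v(T>t-r)+Ce^{-cr}.
\]
\end{theorem}

\begin{theorem}\label{thm:sim}
Fix $\eta>0$. With high probability, simultaneously for all $p\in\sP$ with $\max_ip_i\le1-\eta$ and all $t$,
\begin{align*}
\big|\cD(t)-\one_{t<t_p}\big|&\le\frac{C\log N}{(t-t_p)^2}+\frac C{\log N},\\
\Big|\cD(t)-\bar\Phi\Big(\frac{t-t_p}{w_p}\Big)\Big|&\le C\,\frac{\sigma_p^{-3}+\sigma_p^{-1}\log\log N}{\sqrt{\log N}}.
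\end{align*}
The same bounds hold for the average $\frac1N\sum_v\cD_v(t)$, simultaneously for all $\eta$-elliptic kernels $Q$, with the parameters \eqref{eq:par}.
\end{theorem}

The simultaneous cutoff of \cite{FG} requires $\min_ip_i\gg\log^{-1/3}N$. Theorem \ref{thm:sim} with $\eta=1/2$ covers all of $\sP$, boundary included, unless some layer has all its degrees equal to $1$. In that case $\sP$ contains a permutation, so cutoff on all of $\sP$ is false.

\begin{remark}
We do not settle three points. Without a lower bound on the edge weights we have only Corollary \ref{cor:fast}, and no profile. Theorem \ref{thm:reg} concerns constant schedules only. Theorem \ref{thm:sim} omits walks that approach a permutation layer, although these do compete in Theorems \ref{thm:irr} and \ref{thm:reg}.
\end{remark}

\begin{example}\label{ex}
Take two layers and $N/2$ vertices of each of the types $\alpha^+=\alpha^-=(2,1)$ and $\beta^+=\beta^-=(1,3)$. Then $\sP=\{(\frac25,\frac15)\}$ and $\mu_\star=\log5-\frac35\log2$. A step from a vertex of type $\alpha$ has the smaller entropy $\mu_\star-\frac15\log2$. Some vertices see only this type for order $\log\log N$ generations, which delays mixing by order $\log\log N$ steps.
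\end{example}

\subsubsection*{Organisation of Paper}
Section \ref{sec:app} collects the properties of the graph and the approximations that we use. Section \ref{sec:cut} proves Theorems \ref{thm:all} and \ref{thm:sim}. Section \ref{sec:opt} proves Theorems \ref{thm:irr} and \ref{thm:edge} and Corollary \ref{cor:fast}, and Section \ref{sec:reg} proves Theorem \ref{thm:reg}. Two proofs are deferred to the appendix.

\section{Approximation}\label{sec:app}

A \emph{switching} exchanges the heads matched to two tails of the same layer. If every switching changes $F(\omega)$ by at most $b$, then revealing the edges one at a time and applying the Azuma--Hoeffding inequality (as in \cite[Theorem 2.19]{Wor}) gives
\begin{equation}\label{eq:az}
\mathbb P(|F-\E F|\ge x)\le2\exp\big(-x^2/(2\Lambda Nb^2)\big).
\end{equation}
This also holds conditionally on any revealed edges.

\begin{lemma}\label{lem:sparse}
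There is $C_0$ such that, with high probability, every connected subgraph (ignoring directions) with $m$ vertices and $m+n$ edges satisfies $n\log(N/m)\le C_0m$.
\end{lemma}

\begin{proof}
As $n\le\Lambda m$, we may assume that $m\le N/(2\Lambda)$ and $n\ge1$. Explore the subgraph from one of its vertices, and record for each half-edge whether it is unused, finds a new vertex or closes a cycle. There are $N$ roots and at most $9^{\Lambda m}$ records. Each of the $n+1$ cycle-closing half-edges must be matched to one of at most $\Delta m$ half-edges out of at least $N/2$. So such a subgraph exists with probability at most
\[
N9^{\Lambda m}(2\Delta m/N)^{n+1}\le C^m(m/N)^n.
\]
If $n\log(N/m)>C_0m$ with $C_0$ large, this is at most $e^{-m}(m/N)^{n/2}$. The sum over $m$ and $n$ is $O(N^{-1/2})$.
\end{proof}

For a set $J$ of layers and $s\in\{1,2\}$, let $G_{J,s}$ be the undirected graph on $[N]\times\{0,\dots,s\}$ that joins $(a^-,j-1)$ to $(a^+,j)$, for each $1\le j\le s$ and each edge $a$ in these layers.

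\begin{lemma}\label{lem:exp}
With high probability, for all $J$ and $s$ such that all indegrees and outdegrees in $J$ are at least $4-s$, every vertex set $A$ of $G_{J,s}$ has edge boundary $|\partial A|\ge c\min(|A|,|A^c|)$.
\end{lemma}

\begin{proof}
Let $A_j\subset[N]$ be the slices of $A$, and $b=|\partial A|$. Every vertex outside slice $1$ has a neighbour in that slice, so
\begin{equation}\label{eq:slice}
|A|\le C(|A_1|+b),
\end{equation}
and likewise for $A^c$.

\emph{Small sets.} Let $U=\bigcup_jA_j$ span $e(U)$ edges of the network. For $s=2$, count the out-edges of $A_0\cup A_1$ and the in-edges of $A_1\cup A_2$, and average, to get
\[
e(U)\ge|A_0\cup A_1|+|A_1\cup A_2|-b\ge|U|+|A_1|-b.
\]
For $s=1$ we similarly get $e(U)\ge\frac32(|A_0|+|A_1|)-b\ge|U|+\frac12|A_1|-b$. Lemma \ref{lem:sparse}, applied to each component of $U$, gives $e(U)\le|U|+C_0|U|/\log(N/|U|)$. With \eqref{eq:slice} this shows $b\ge c|A|$ whenever $|A|\le c_1N$, for a small constant $c_1$. The same applies to $A^c$.

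\emph{Large sets.} We show that for small $\delta$ there is no $A$ with $|A|,|A^c|\ge c_1N$ and $b\le\delta N$. The argument is a first moment count in entropy form, in the spirit of \cite{BSz}. Let $\tau$ be the type of a uniform vertex, $\chi_j$ the indicator that it lies in $A_j$, and $\chi=(\chi_0,\dots,\chi_s)$. By \eqref{eq:slice} we need only consider sets for which the Shannon entropy $H(\chi_1)$ is at least a constant independent of $\delta$.

Colour the tails of a vertex by $\chi^+=(\chi_0,\dots,\chi_{s-1})$ and its heads by $\chi^-=(\chi_1,\dots,\chi_s)$. If $b\le\delta N$, then all but $\delta N$ edges of $J$ join equal colours. Let $H_i^+$ and $H_i^-$ be the entropies of the colours of a uniform tail and a uniform head of layer $i$. The matching carries the colouring of one side to a uniform colouring of the other side with the same counts. So for either sign
\[
\mathbb P(b\le\delta N)\le\exp\Big(-\sum_{i\in J}m_iH_i^\pm+\delta'N\Big),
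\]
where $\delta'\to0$ as $\delta\to0$. If $\nu_\alpha$ is the law of $\chi^\pm$ given $\tau=\alpha$, and $\bar\nu_i$ its law in layer $i$, then
\[
\frac{m_i}NH_i^\pm=\sum_\alpha\frac{k(\alpha)}N\alpha_i^\pm\big(H(\nu_\alpha)+{\rm KL}(\nu_\alpha\|\bar\nu_i)\big).
\]
As $\alpha_i^\pm\ge1$, the divergence terms of any one layer add up to at least $H(\chi^\pm)-H(\chi^\pm|\tau)$. This is at least $H(\chi_1)-H(\chi_1|\tau)$ whenever $\chi^\pm$ includes $\chi_1$. The entropy terms of all layers add up to at least $(4-s)H(\chi^\pm|\tau)$. Averaging over the sign and using submodularity of entropy, we find for both values of $s$
\[
\frac1{2N}\sum_{i\in J}m_i(H_i^++H_i^-)\ge H(\chi|\tau)+\tfrac12H(\chi_1).
\]
There are polynomially many possible laws of $(\tau,\chi)$, each realised by at most $e^{NH(\chi|\tau)}$ sets. A union bound finishes the proof.
\end{proof}

Call a configuration \emph{good} if it satisfies the conclusions of Lemmas \ref{lem:sparse} and \ref{lem:exp}. Put $h=\lfloor c_0\log N\rfloor$ for a small constant $c_0$. As in \cite{BCS18}, a vertex is \emph{nice} if the paths of length at most $h$ from it have distinct endpoints.

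\begin{lemma}\label{lem:nice}
In a good configuration, the paths of length at most $2h$ from $v$ use at most one edge outside any given breadth-first tree from $v$. If $\max Q\le1-\eta$ and $r\le h$, then $\bP_v(X_r\text{ is not nice})\le(1-\eta)^r$.
\end{lemma}

\begin{proof}
Two such edges, with the tree paths to their endpoints, would form a connected subgraph with $m\le8h+1$ vertices and $m+1$ edges. Lemma \ref{lem:sparse} forbids this.

If $X_r$ is not nice, the trajectory can be extended by at most $h$ steps so as to end with the one non-tree edge $a$. A path of length at most $2h$ ending with $a$ follows the tree to $a^-$, crosses $a$, and possibly repeats the cycle closed by $a$. All such paths are initial segments of one path, so only one trajectory of length $r$ is possible.
\end{proof}

\begin{corollary}\label{cor:gap}
In a good configuration, if $Q,Q'$ are $\eta$-elliptic with the same $J$ and $\pi(g)=0$, then $\|QQ'g\|\le\rho\|g\|$.
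\end{corollary}

\begin{proof}
Put $g_2=g$, $g_1=Q'g_2$ and $g_0=Qg_1$. Double stochasticity gives
\[
\|g_2\|^2-\|g_0\|^2=\frac1N\sum_a\Big[Q'(a)\big(g_2(a^+)-g_1(a^-)\big)^2+Q(a)\big(g_1(a^+)-g_0(a^-)\big)^2\Big].
\]
This is at least $\eta/N$ times the Dirichlet sum on $G_{J,2}$ of the mean zero function $(x,j)\mapsto g_j(x)$. By Lemma \ref{lem:exp} and Cheeger's inequality it is at least $c\|g\|^2$.
\end{proof}

From any tail, the annealed walk lands at any given vertex with probability at least $1/(\Delta N)$. So its transition matrix, which is doubly stochastic, contracts mean zero functions by the factor $1-1/\Delta$.

By a \emph{contracting chain} we mean one of the following, started from $\pi$:
\begin{itemize}
\item the annealed walk with any schedule in $\sP$;
\item the walk on a good configuration with a schedule of $\eta$-elliptic kernels sharing one $J$.
\end{itemize}
Write $R(a,y)$ for the probability of landing at $y$ from the tail $a$, and $Q_k$ also for the transition matrix of step $k$. For functions $f_k$ on tails and $j<k$,
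\begin{equation}\label{eq:cov}
\Cov\big(f_j(a_j),f_k(a_k)\big)=\langle g_j,\,Q_{j+1}\cdots Q_{k-1}\tilde g_k\rangle_\pi,
\end{equation}
where $g_j$ and $\tilde g_k$ are the centred versions of
\[
y\mapsto\sum_aQ_j(a)f_j(a)R(a,y)\quad\text{and}\quad x\mapsto\sum_{a^-=x}Q_k(a)f_k(a).
\]
Suppose that $0\le f_k\le1-\log Q_k$. Then $g_j$, $\tilde g_k$ and $\Var f_k(a_k)$ are bounded, so the covariances decay exponentially. Hence $\Var\sum_{k\le t}f_k(a_k)\le Ct$, and for a constant schedule $\Var S_t=\sigma^2t+O(1)$.

\begin{lemma}\label{lem:be}
For a contracting chain and $0\le f_k\le1-\log Q_k$, let $S=\sum_{k\le t}f_k(a_k)$ have variance $V$. Then
\[
\sup_x\Big|\bP(S\le x)-\Phi\Big(\frac{x-\bE S}{\sqrt V}\Big)\Big|\le\frac{Ct}{V^{3/2}}.
\]
\end{lemma}

The proof is in the appendix. Apply it to a constant schedule $Q$ with $\mu_Q\ge c$, and suppose that $t\in[t_Q/2,2t_Q]$ and $|t'-t|+|x-\log N|=O(\log\log N)$. With $z=(t-t_Q)/w_Q$ we have $(t\mu_Q-\log N)/(\sigma_Q\sqrt t)=z\sqrt{t_Q/t}$, and replacing this by $z$ changes $\Phi$ by $O(w_Q/t_Q)$. Therefore
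\begin{equation}\label{eq:gauss}
\bP(S_{t'}\le x)=\bar\Phi\Big(\frac{t-t_Q}{w_Q}\Big)+O\Big(\frac{\sigma_Q^{-3}+\sigma_Q^{-1}\log\log N}{\sqrt{\log N}}\Big).
\end{equation}

\begin{lemma}\label{lem:ann}
With high probability the following holds for all $t,x\le\log^2N$, all schedules in $\sP$ and all $f_1,\dots,f_t:[I]\to[0,\infty]$. If $i_k$ is the layer of step $k$ and $S=\sum_{k\le t}f_k(i_k)$, then
\[
\bar\bP(S\le x-1)-N^{-1/3}\le\bP_\pi(S\le x)\le\bar\bP(S\le x+1)+N^{-1/3}.
\]
\end{lemma}

\begin{proof}
Fix a schedule and a set $W$ of words $(i_1,\dots,i_t)$. The stationary walk uses a given tail with probability at most $t/N$, so a switching changes $\bP_\pi(W)$ by at most $2t/N$. If we generate edges as they are crossed, the walk agrees with the annealed walk until the latter revisits a vertex. So $\E\bP_\pi(W)=\bar\bP(W)+O(t^2/N)$. By \eqref{eq:az}, $|\bP_\pi(W)-\bar\bP(W)|\le\frac12N^{-1/3}$ except with probability $e^{-N^{1/4}}$.

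Truncate each $f_k$ at $\log^2N+2$, round it down to a multiple of $1/(2t)$, and round $x$ up to a multiple of $1/2$. This gives a set $W$ with $\{S\le x\}\subset W\subset\{S\le x+1\}$. Replacing the schedule by a point of a $1/N$-net changes probabilities by $O(t/N)$. There remain $\exp(O(\log^3N))$ cases, and we take a union bound.
\end{proof}

\section{Cutoff}\label{sec:cut}

Our lower bounds come from counting. Let $e^{-S'}$ be any probability distribution on the paths of length $t$ from $v$. At most $e^x$ paths have $S'\le x$, so for every schedule
\begin{equation}\label{eq:low}
\cD_v(t)\ge\bP_v(S'\le x)-e^x/N.
\end{equation}

For upper bounds we use the tree of heaviest paths from \cite{BCS18}. Let $\max Q\le1-\eta$, and list the paths of positive weight from $v$ by decreasing weight. Accept the empty path. A one-edge extension of an accepted path is \emph{rejected} if its endpoint is that of an earlier accepted path, and \emph{accepted} otherwise. The accepted paths form a tree, and the rejected paths end with distinct edges outside this tree.

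In \cite{BCS18,FG} the rejected weight is bounded by using the randomness of the graph for a given kernel. The main new point is that Lemma \ref{lem:sparse} bounds it for every kernel.

\begin{lemma}\label{lem:tree}
In a good configuration, the rejected paths with weights in $[s,s']$ have total weight at most $Cs'+C(Ns)^{-c}$.
\end{lemma}

\begin{proof}
Say that a path has level $j$ if its weight is in $(e^{-j-1},e^{-j}]$. Each step multiplies the weight by at most $1-\eta$, so a path has at most $C$ initial segments of any one level. In particular the paths of level $j$ have total weight at most $C$, and there are at most $Ce^j$ of them.

Suppose that $n\ge2$ rejected paths have level $j$. Both endpoints of each of their last edges are reached by accepted paths of level at most $j$. These $2n$ accepted paths and the $n$ last edges form a connected subgraph with $m$ vertices and $m+n-1$ edges. Counting its vertices by the levels of their accepted paths,
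\[
m\le C\sum_{l\le j}\min(n,e^l)\le\min\big(Ce^j,\ Cn(1+\log^+(e^j/n))\big).
\]
Lemma \ref{lem:sparse} says that $(n-1)\log(N/m)\le C_0m$. Since $n\le Ce^j$, it follows that
\[
\log(N/e^j)\le C+C\log(e^j/n),
\]
that is, $ne^{-j}\le C(e^j/N)^c$. Allowing also for $n=1$, the rejected weight at level $j$ is at most $e^{-j}+C(e^j/N)^c$. Now sum over the levels that meet $[s,s']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let the configuration be good. If $T>t+r$ then $S_t\le\log N-\eta r$, so the lower bound follows from \eqref{eq:low}.

For the upper bound we finish the mixing with the spectral gap, as in \cite{BLPS}. By Corollary \ref{cor:gap}, $Q^k$ has norm at most $C\rho^k$ on mean zero functions, and we may take $\rho\ge1/2$. First let $v$ be nice and $r\le h$, and put $s=\rho^{-r}/N<1$. Let $\zeta\le T$ be the first time that the weight of the trajectory is below $s$, and let $\mathcal A$ be the event that its first $\zeta-1$ steps form an accepted path.

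Of two paths from $v$ with the same endpoint, one is longer than $h$. So every rejected path has weight at most $(1-\eta)^h$, and Lemma \ref{lem:tree} gives $\bP_v(\mathcal A^c)\le Ce^{-cr}$. Put $\nu_k(y)=\bP_v(\mathcal A,\zeta=k,X_k=y)$. Each edge into $y$ extends at most one accepted path, so $\nu_k\le\Lambda s$ and $\|N\nu_k\|\le C\rho^{-r/2}$. By the Markov property,
\[
\cD_v(t+r)\le\bP_v(\mathcal A^c)+\bP_v(\zeta>t)+\sum_{k\le t}C\rho^{t+r-k}\|N\nu_k\|\le\bP_v(T>t)+Ce^{-cr}.
\]

For general $v$, Lemma \ref{lem:nice} now gives
\[
\cD_v(t+2r)\le\bP_v(S_{t+r}-S_r\le\log N)+Ce^{-cr}.
\]
There are at most $\Lambda^r$ paths of length $r$, so $S_r\le r\log(e\Lambda)$ except with probability $e^{-r}$. Each step adds at least $\eta$ to $S$. Hence the right side is at most $\bP_v(T>t-Cr)+Ce^{-cr}$. Rescaling $r$ proves the theorem.
\end{proof}

We now show that the worst starting vertex behaves like a typical one, provided that the kernel is stable under changes of the graph. Let $\dist(\omega,\omega')$ be the number of tails at which two configurations differ, and let $\psi(x)=\min(1,(\log N+1-x)^+)$.

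Consider the walks of $(\omega,Q)$ and $(\omega'',Q'')$ from the same initial law $\xi$, and put $\delta(a)=|Q(a)-Q''(a)|+\one_{\omega(a)\ne\omega''(a)}$. Couple them step by step and use $\min(x,y)|\log x-\log y|\le|x-y|$. For $u\le u'$ this gives
\begin{equation}\label{eq:comp}
\big|\bE_\xi\psi(S_{u'}-S_u)-\bE''_\xi\psi(S''_{u'}-S''_u)\big|\le2\sum_{k<u'}\sum_a\xi Q^k(a^-)\delta(a)\le Cu'\|\xi\|_{\ell^2}\|\delta\|_{\ell^2},
\end{equation}
because $Q$ does not increase the $\ell^2$ norm.

\begin{proposition}\label{prop:worst}
Assign to each good configuration $\omega$ an $\eta$-elliptic kernel $Q^\omega$, in such a way that for all good $\omega,\omega'$
\begin{equation}\label{eq:stab}
\sum_a\big(Q^\omega(a)-Q^{\omega'}(a)\big)^2\le C\dist(\omega,\omega')\log N.
\end{equation}
Then there is $L=O(\log\log N)$ such that, outside an event of probability $N^{-2}$, if $\omega$ is good then $Q=Q^\omega$ satisfies
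\[
\cD(t+L)\le\bE_\pi\psi(S_t)+C/\log N\qquad\text{for all }t\le\log^2N.
\]
\end{proposition}

\begin{proof}
We resample a ball, an idea familiar from \cite{BHY}. Set
\[
\ell=\lceil4\eta^{-1}\log\log N\rceil,\quad n=\Lambda^{\ell+1},\quad\ell'=\lceil\eta^{-1}\log(n\log^9N)\rceil,\quad\ell''=\lceil C_1\log\log N\rceil,
\]
and fix $v$ and $t$. Explore from $v$ to depth $\ell$, revealing the matches of tails $b_1,b_2,\dots$, at most $n$ in all. Then, in reverse order, switch each $b_j$ with a uniform \emph{partner} among the tails of its layer other than $b_1,\dots,b_{j-1}$. After this step the configuration is uniform among those that agree with the exploration on $b_1,\dots,b_{j-1}$. So the final configuration $\omega'$ is independent of the exploration.

Let $\omega''$ be a good configuration nearest to $\omega'$, chosen by a fixed rule, and let $Q''$ be its kernel. Put $g(x)=\bE''_x\psi(S''_{\ell''+t}-S''_{\ell''})$. By Corollary \ref{cor:gap}, $\|g-\pi(g)\|\le C\rho^{\ell''}$. Call $x$ \emph{deviant} if $|g(x)-\pi(g)|>1/\log N$, and \emph{spoilt} if an $\omega'$-path of length $\ell'$ leads from $x$ to a deviant vertex. There are at most $CN\Lambda^{\ell'}\rho^{2\ell''}\log^2N$ spoilt vertices, which is at most $N/(2e\Delta n)$ if $C_1$ is large.

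The spoilt set is a function of $\omega'$. Given $\omega'$, each step of the exploration therefore finds a spoilt vertex with probability at most $1/(en)$. So fewer than $\log^2N$ steps do so, except with probability $e^{-\log^2N}$. Also, given $\omega$, with probability at least $1/2$ no partner lies within forward distance $\ell+\ell'$ of $v$. By Markov's inequality, for $\omega$ outside an event of probability $2e^{-\log^2N}$, some choice of partners has both properties. Fix such a choice.

Suppose that $\omega$ is good and $v$ is nice. Steps $\ell+1,\dots,\ell+\ell'$ of the walk use edges common to $\omega$ and $\omega'$. Hence $\xi=Q^{\ell+\ell'}(v,\cdot)$ satisfies
\[
\xi(\text{deviant})\le(1-\eta)^\ell\log^2N\le\log^{-2}N,\qquad\|\xi\|_{\ell^2}^2\le(1-\eta)^{\ell'}\le\frac1{n\log^9N}.
\]
Since $\omega$ is good, $\dist(\omega,\omega'')\le2\dist(\omega,\omega')\le4n$. So $\|\delta\|^2_{\ell^2}\le Cn\log N$ by \eqref{eq:stab}. Apply \eqref{eq:comp} with initial laws $\xi$ and $\pi$. With $u=\ell+\ell'+\ell''$ we obtain
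\[
\bP_v(T>u+t)\le\bE_v\psi(S_{u+t}-S_u)\le\xi(g)+\frac C{\log N}\le\bE_\pi\psi(S_t)+\frac C{\log N}.
\]
Take a union bound over $v$ and $t$, and apply Theorem \ref{thm:all} with $r=\lceil C\log\log N\rceil$. By Lemma \ref{lem:nice}, a further $\ell$ initial steps extend the bound to all $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
Let $\max_ip_i\le1-\eta$. The layers with $p_i<\eta/(2\Lambda)$ carry weight less than $\eta/2$ into or out of any vertex, so $p$ is $\eta/(2\Lambda)$-elliptic. Condition \eqref{eq:stab} is trivial for a fixed $p$. Apply Proposition \ref{prop:worst} to each point of a $\log^{-4}N$-net of these $p$. For $t\le\log^2N$, passing to the net changes $\cD(t+L)$ and, by the first inequality in \eqref{eq:comp}, $\bE_\pi\psi(S_t)$ by $O(\log^{-2}N)$. With Lemma \ref{lem:ann} and \eqref{eq:low} we get, for all these $p$ and $t$,
\begin{align*}
\cD(t+L)&\le\bar\bP(S_t\le\log N+2)+C/\log N,\\
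\cD(t)&\ge\bar\bP(S_t\le\log N-\log\log N-1)-C/\log N.
\end{align*}
Note that $t_p\asymp\log N$. Chebyshev's inequality gives the first claimed bound for $t\le2t_p$, and monotonicity of $\cD$ extends it to larger $t$. The second bound follows from \eqref{eq:gauss} for $t\in[t_p/2,2t_p]$, and from the first bound otherwise.

For a general elliptic kernel, average Theorem \ref{thm:all} over $v$ with $r=\lceil C\log\log N\rceil$, and conclude in the same way.
\end{proof}

\section{Optimisation}\label{sec:opt}

We treat together the family $\sP$ with the annealed walk, and the family $\sQ_\eta$ with the walk on a good configuration. Write $Q_\circ$ for the entropy maximiser in either family, with parameters $\mu_\circ$ and $\sigma_\circ$. It is strictly positive; for $\sP$ this is because $-x\log x$ has infinite slope at $0$. Both families are convex, so differentiating the entropy towards any member $Q$ gives
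\begin{equation}\label{eq:first}
\frac1N\sum_aQ(a)\log\frac1{Q_\circ(a)}\le\mu_\circ.
\end{equation}
Taking $Q=p^0$ and using $\mu_\circ\le\log\Lambda$ shows that $Q_\circ\ge c$ on every edge.

Given a schedule $Q_1,\dots,Q_t$ in the family, we measure its paths with weights halfway to the optimiser:
\[
S'=\sum_{k\le t}f_k(a_k),\qquad f_k=-\log\frac{Q_k+Q_\circ}2.
\]
These $f_k$ are bounded even when $Q_k$ has zeros, and $S'$ may be used in \eqref{eq:low}. Put
\[
\delta_k^2=\frac1N\sum_a\big(Q_k(a)-Q_\circ(a)\big)^2,\qquad\cK=\sum_{k\le t}\delta_k^2.
\]

\begin{proposition}\label{prop:opt}
We have $\bE S'\le t\mu_\circ-\cK/4$. If $\sigma_\circ\ge c$, then for every $x$
\[
\bP(S'\le x)\ge\Phi\Big(\frac{x-t\mu_\circ}{\sigma_\circ\sqrt t}\Big)-\frac C{\sqrt t}.
\]
\end{proposition}

\begin{proof}
By the inequality of arithmetic and geometric means, $f_k\le-\log Q_\circ-\frac12\log(Q_k/Q_\circ)$. The bound on the mean follows from \eqref{eq:first} and the inequality $x\log(x/y)-x+y\ge\frac12(x-y)^2$ on $[0,1]^2$.

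Next we compare $V=\Var S'$ with the variance $V_\circ=\sigma_\circ^2t+O(1)$ for the constant schedule $Q_\circ$. In \eqref{eq:cov}, replace the factors one at a time by their versions for $Q_\circ$. The functions $g_j$ and $\tilde g_k$ change by $O(\delta_j)$ and $O(\delta_k)$ in $L^2(\pi)$. A middle factor contributes
\[
\big|\langle g,(Q_l-Q_\circ)\tilde g\rangle_\pi\big|\le C\delta_l\min\big(\|g\|\,\|\tilde g\|_\infty,\ \|g\|_\infty\|\tilde g\|\big).
\]
Here $g$ and $\tilde g$ are bounded and centred, and one of them has passed through at least $(k-j)/2-1$ steps of the chain. So each covariance, including the case $j=k$, changes by at most $C\rho^{k-j}\sum_{l=j}^k\delta_l$. Summing,
\[
|V-V_\circ|\le C\sum_l\delta_l\le C\theta t,\qquad\text{where }\theta=\sqrt{\cK/t}.
\]

Let $z=(x-t\mu_\circ)/\sqrt{V_\circ}$. It suffices to show that $\bP(S'\le x)\ge\Phi(z)-C/\sqrt t$, for large $t$. If $\theta$ is below a small constant, Lemma \ref{lem:be} gives $\bP(S'\le x)\ge\Phi(z')-C/\sqrt t$ with
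\[
z'\ge z+c\theta^2\sqrt t-C\theta|z|\ge z-\min\big(Cz^2/\sqrt t,\ |z|/2\big).
\]
Hence $\Phi(z')\ge\Phi(z)-Cz^2e^{-z^2/8}/\sqrt t$, as required. Otherwise $\bE S'\le t\mu_\circ-c't$ for a constant $c'>0$. Then $\bP(S'\le x)\ge1-C/t$ for $x\ge t\mu_\circ-c't/2$ by Chebyshev's inequality, while $\Phi(z)\le C/t$ for smaller $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
An irregular model has $I\ge2$, so $p_\star\ge c$ implies that $\max_ip_{\star,i}\le1-c$. The compact set $\sP$ contains no constant vector. Hence $f=-\log p_\star$ has variance at least $c$ under the stationary law of the layer chain.

The transition matrix $\mathsf L$ of that chain dominates $1/\Delta$ times its stationary law, and so contracts centred functions by $1-1/\Delta$. Solving $g-\mathsf Lg=f-\mu_\star$ with $g$ centred, we find in the stationary $L^2$ norm
\[
\sigma_\star^2=\|g\|^2-\|\mathsf Lg\|^2\ge\|g\|^2/\Delta\ge\|f-\mu_\star\|^2/(4\Delta)\ge c.
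\]
So Theorem \ref{thm:sim} at $p_\star$ gives the upper bound on the infimum.

For the lower bound take any schedule in $\sP$ and $t\in[t_\star/2,2t_\star]$. Average \eqref{eq:low} over $v$ with $x=\log N-\log\log N$, and apply Lemma \ref{lem:ann} and Proposition \ref{prop:opt}. As in \eqref{eq:gauss},
\[
\cD(t)\ge\Phi\Big(\frac{x-1-t\mu_\star}{\sigma_\star\sqrt t}\Big)-\frac C{\sqrt{\log N}}\ge\bar\Phi\Big(\frac{t-t_\star}{w_\star}\Big)-C\epsilon_N.
\]
For smaller $t$, extend the schedule and use that $\cD$ does not increase. For larger $t$ the Gaussian tail is negligible. This proves \eqref{eq:main}.

\emph{Optimality.} In Example \ref{ex} there is only one schedule. Take $t=\lfloor t_\star\rfloor$ and $r=\lfloor\frac12\log_3\log N\rfloor$. Let $U$ be the set of vertices whose forward ball of radius $r$ is a tree with only type $\alpha$ at depths less than $r$. Then $\E|U|\ge Nc^{3^r}=N^{1-o(1)}$.

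The function $x\mapsto(x-1/N)^+$ is superadditive on $[0,\infty)$. Summing over paths gives $\cD_v(t)\ge\bE_v(1-e^{S_t}/N)^+$, and so
\[
\cD(t)\ge F/|U|,\qquad F=\sum_{v\in U}\bE_v(1-e^{S_t}/N)^+.
\]
A switching changes $F$ and $|U|$ by $O(4^r+t)$. By \eqref{eq:az}, both are within $N^{2/3}$ of their means with high probability. Generating the ball and the walk together, $\E F/\E|U|$ is within $N^{-1+o(1)}$ of $\bP(S_t+\mathcal E\le\log N)$. Here $\mathcal E$ is an independent standard exponential variable, and the walk takes $r$ independent steps of type $\alpha$ and then continues as the annealed walk.

Each annealed step lands at a uniform vertex with probability $1/\Delta$, independently of the past. Let $\zeta$ be the first such step after time $r$, and put $\Xi=S_\zeta-\zeta\mu_\star+\mathcal E$. Then $\bE\Xi=-\frac r5\log2+O(1)$ and $\bE\Xi^2=O(r^2)$. Applying Lemma \ref{lem:be} after time $\zeta$, and then Taylor's theorem,
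\[
\bP(S_t+\mathcal E\le\log N)=\bE\,\Phi\Big(\frac{-\Xi}{\sigma_\star\sqrt t}\Big)+O(t^{-1/2})=\frac12+\frac{r\log2}{5\sigma_\star\sqrt{2\pi t}}+O(t^{-1/2}).
\]
Since $\bar\Phi((t-t_\star)/w_\star)=\frac12+O(t^{-1/2})$, the difference is at least $c\epsilon_N$.
\end{proof}

For Theorem \ref{thm:edge} we need two facts about $Q_\bullet$.

\begin{lemma}\label{lem:stab}
If all total indegrees and outdegrees are at least $3$ and $\eta\le\frac12\min_ip_i^0$, then $Q_\bullet$ satisfies \eqref{eq:stab}.
\end{lemma}

\begin{proof}
By the Karush--Kuhn--Tucker conditions, there is a function $\phi$ on the vertices of $G_{[I],1}$ with
\[
Q_\bullet(a)=\max\big(\eta,e^{\nabla\phi(a)}\big),\qquad\nabla\phi(a)=\phi(a^-,0)-\phi(a^+,1).
\]
In particular $\nabla\phi\le0$.

We first bound the oscillation of $\phi$. Let $A=\{\phi\le s\}$. Every edge of $\partial A$ has its tail in $A$, so every kernel gives $\partial A$ the same total weight $|A_0|-|A_1|$. Using $p^0$, this weight is at least $2\eta|\partial A|$. Hence at least $\eta|\partial A|$ of these edges have $Q_\bullet>\eta$, and their heads lie in $\{\phi\le s+\log(1/\eta)\}$. By Lemma \ref{lem:exp}, raising $s$ by $\log(1/\eta)$ adds at least $c\min(|A|,|A^c|)$ vertices to $A$. After subtracting a constant, we therefore have $|\phi|\le C\log N$.

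Let $(Q,\phi)$ and $(Q',\phi')$ belong to good configurations $\omega$ and $\omega'$, and put $\varphi=\phi-\phi'$. The sum $\sum_aQ(a)\nabla\varphi(a)$ in $\omega$ and the sum $\sum_aQ'(a)\nabla\varphi(a)$ in $\omega'$ both equal $\sum_x(\varphi(x,0)-\varphi(x,1))$. So
\[
\sum_{a:\,\omega(a)=\omega'(a)}\big(Q(a)-Q'(a)\big)\nabla\varphi(a)\le C\dist(\omega,\omega')\log N.
\]
Each term is at least $(Q(a)-Q'(a))^2$, because $\max(\eta,e^x)$ is nondecreasing and $1$-Lipschitz on $x\le0$. The other tails contribute at most $\dist(\omega,\omega')$ to \eqref{eq:stab}.
\end{proof}

\begin{lemma}\label{lem:var}
Under the assumptions of Theorem \ref{thm:edge}, with high probability $\sigma_Q\ge c$ for every $Q\in\sQ_\eta$.
\end{lemma}

The proof is in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Lemma \ref{lem:var} gives $\sigma_\bullet\ge c$. Let $t\in[t_\bullet/2,2t_\bullet]$; other times follow by monotonicity as before. By Lemma \ref{lem:stab}, Proposition \ref{prop:worst} applies to $Q_\bullet$, and with \eqref{eq:gauss} it gives the upper bound. For any schedule in $\sQ_\eta$, the lower bound follows by averaging \eqref{eq:low} over $v$ with $x=\log N-\log\log N$ and applying Proposition \ref{prop:opt}.
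\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fast}]
If $\cD(t)\le\varepsilon$, Fano's inequality shows that $X_t$ has entropy at least $(1-\varepsilon)\log N-\log2$ from every start. Averaged over the start, the whole trajectory has entropy $\sum_{k\le t}\mu_{Q_k}\le t\mu_{\max}$. This is the lower bound.

For the upper bound fix $\theta\in(0,\frac12]$ and let $\eta=\theta\min_ip_i^0$. Mixing a kernel of entropy $\mu_{\max}$ with $p^0$ in proportions $1-\theta$ and $\theta$ gives a member of $\sQ_\eta$. So $\mu_\bullet\ge(1-\theta)\mu_{\max}$ by concavity. By Lemma \ref{lem:stab}, Proposition \ref{prop:worst} and Chebyshev's inequality, $Q_\bullet$ has $\cD(t)=o(1)$ at $t=\lceil t_\bullet+\log^{2/3}N\rceil$ with high probability. Let $\theta\to0$.
\end{proof}

\section{The Regular Case}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Write $\lambda=d^t/N$. Let $k_v$ be the least common length of two different paths from $v$ with the same endpoint, and $q_v=d^{-k_v}$, so that $\max_vq_v=d^{-\kappa}$. Fix a large $A$. Until the last part of the proof we assume
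\begin{equation}\label{eq:win}
1/A\le\lambda\le A,\qquad\|p-p_\star\|_\infty\le A/\sqrt t,
\end{equation}
and all error terms are uniform in $v,t,p$ for fixed $A$.

Put $r=\lfloor\log\log N\rfloor$. Reveal the out-edges of all vertices at distance less than $t-r$ from $v$. The resulting ball $B$ has at most $2d^{t-r}=O(Nd^{-r})$ vertices. A path from $v$ \emph{exits at} $(k,a)$ if its first unrevealed edge is $a$, at step $k$. Necessarily $k>t-r$. For $j=1,2$, let $E_j$ be the set of pairs $(k,a)$ with $k\le t-r/2$ at which exactly $j$ paths of length $k$ exit. Put $\theta_1=1-2q_v$ and $\theta_2=2q_v$.

\begin{claim}\label{cl:exit}
In a good configuration, the $p$-walk exits in $E_j$ with probability $\theta_j+o(1)$.
\end{claim}

\begin{proof}[Proof of claim]
First let $p=p_\star$. The accepted paths then form a breadth-first tree, and by Lemma \ref{lem:nice} at most one rejected path has length at most $h$. Let $\Gamma$ be the part of the tree in $B$, together with the last edge of that path. In $\Gamma$, at most two paths of a given length lead from $v$ to a given vertex. There are two only if $k_v\le h$, and then exactly for the extensions of the two paths that define $k_v$.

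Any other revealed edge ends a rejected path of some length $l\in(h,t-r]$. The walk first leaves $\Gamma$ by this edge with probability at most $2\sum_{k\ge l}d^{-k}\le4d^{-l}$. By Lemma \ref{lem:tree}, these probabilities add up to $O(d^{-h}+d^{-cr})=o(1)$. The paths that leave $\Gamma$ before exiting thus have total probability $o(1)$. The paths in $\Gamma$ that share an exit pair with one of them have at most twice that probability. Finally, the walk stays in $\Gamma$ for $k=\lfloor t-r/2\rfloor$ steps with probability at most $2|B|d^{-k}=o(1)$.

So, outside an event of probability $o(1)$, the exit is in $E_2$ if $k_v\le h$ and the walk begins with one of the two paths, and it is in $E_1$ otherwise. For general $p$, the likelihood ratio of $t$ steps with respect to $p_\star$ has second moment at most $(1+d^2A^2/t)^t\le e^{d^2A^2}$. Hence the exceptional event still has probability $o(1)$, while the two paths have total probability $2q_v+o(1)$.
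\end{proof}

Now condition on a revealed ball that occurs in some good configuration. A \emph{link} into $y$ with \emph{mark} $(k,a)\in E_1\cup E_2$ is a path of length $t-k+1$ that starts with the edge $a$, ends at $y$, and has all vertices but the first outside $B$. Its length lies between $r/2$ and $r$. For a function $\varphi$ of marks write
\[
\langle\varphi\rangle=\frac1N\sum_{(k,a)}\varphi(k,a)d^{t-k}.
\]

\begin{claim}\label{cl:mom}
Fix $s$, and let $0\le\varphi_1,\dots,\varphi_s\le N^{o(1)}$ have $\langle\varphi_i\rangle=O(1)$. For uniform $y$, summing over ordered $s$-tuples of distinct links into $y$,
\[
\E\sum\prod_{i\le s}\varphi_i(k_i,a_i)=\prod_{i\le s}\langle\varphi_i\rangle+o(1).
\]
\end{claim}

\begin{proof}[Proof of claim]
Fix the lengths $l_i=t-k_i+1$. The sum is $\prod_id^{l_i}$ times an average over $s$ independent backward simple random walks from $y$. Generate all but the last step of each walk, and the head that it will use for its last step.

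With probability $1-o(1)$ the walks avoid $B$, separate within $r/4$ steps, never meet again, and agree with annealed backward walks. Those forget their position with probability $1/\Delta$ at every step. So the layers of the $s$ final heads are within $o(1)$, in total variation, of independent variables taking the value $i$ with probability $m_i/(dN)$.

Whenever the final heads are distinct and unmatched, they are matched to given distinct free tails of their layers with probability $(1+o(1))\prod m_i^{-1}=O(N^{-s})$, the product being over those layers. This gives
\[
(1+o(1))\prod_{i\le s}\frac{d^{l_i}}{dN}\sum_a\varphi_i(k_i,a),
\]
up to $N^{-1+o(1)}$ from the terms with a repeated tail.

A final head that is already matched contributes nothing, as one of the walks would enter $B$ too early. Distinct links can share a final head only if the backward walks close a cycle outside $B$, which contributes $N^{-1+o(1)}$. Now sum over the lengths.
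\end{proof}

Let $N_j(y)$ count the links into $y$ with mark in $E_j$. Then $n(y)=N_1(y)+2N_2(y)$ is at most the number of paths of length $t$ from $v$ to $y$. Let $M_j(y)$ be the sum, over the same links, of
\[
\varphi^p(k,a)=Nd^{k-t}\,\bP_v(\text{the $p$-walk exits at }(k,a))\le N^{o(1)}.
\]
Each of the at most $r$ steps after the exit has probability $d^{-1}(1+O(t^{-1/2}))$. So the $p$-walk is at $y$ at time $t$ with probability at least $(1-o(1))(M_1(y)+M_2(y))/N$. Consequently
\begin{align}
\cD_v(t)&\le\pi\big((1-n/\lambda)^+\big)&&\text{for }p_\star,\label{eq:r1}\\
\cD_v(t)&\ge(1-o(1))\,\pi\big((M_1+M_2)\one_{n>\lambda}\big)-\pi(n>\lambda)&&\text{for }p.\label{eq:r2}
\end{align}

By Claim \ref{cl:exit}, $\langle\one_{E_j}\rangle=\lambda\theta_j/j+o(1)$ and $\langle\varphi^p\one_{E_j}\rangle=\theta_j+o(1)$. Apply Claim \ref{cl:mom} and the method of factorial moments, along subsequences where $\lambda$ and $q_v$ converge. For uniform $y$, the pair $(N_1,N_2)$ is then within $o(1)$ in total variation of $(Y_1,Y_2)$ with $q=q_v$. Taking $\varphi_1=\varphi^p\one_{E_j}$ gives the same law for the remaining links when one link is singled out with this weight. Hence
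\[
\E\,\pi(M_j\one_{n>\lambda})=\theta_j\,\mathbb P(Y+j>\lambda)+o(1).
\]
Poisson size biasing gives $\sum_j\theta_j\mathbb P(Y+j>\lambda)=\E[Y/\lambda;\,Y>\lambda]$, and $\E Y=\lambda$. So the right sides of \eqref{eq:r1} and \eqref{eq:r2} both have conditional mean $\Psi(\lambda,q_v)+o(1)$.

A switching of unrevealed edges affects the links into $O(d^r)$ vertices, and so changes each of these averages by $N^{-1+o(1)}$. By \eqref{eq:az} we may take a union bound over $v$, $t$ and a $\log^{-2}N$-net of $p$. Thus with high probability, throughout \eqref{eq:win}, $\cD_v(t)\ge\Psi(\lambda,q_v)-o(1)$, with equality up to $o(1)$ for $p_\star$.

The function $\Psi$ is nondecreasing in $q$. Indeed, lowering $q$ replaces a summand $2Z$ of $Y$, with $Z$ Poisson, by $Z+Z'$ with $Z'$ an independent copy, and Jensen's inequality applies. So $\max_v\Psi(\lambda,q_v)=\Psi(\lambda,d^{-\kappa})$.

It remains to remove \eqref{eq:win}. Suppose that $1/A\le\lambda\le A$ but $\delta=\|p-p_\star\|_\infty>A/\sqrt t$. For the annealed walk, Proposition \ref{prop:opt} gives $\bE S'\le t\log d-t\delta^2/4$. Since $|f_k-\log d|\le C\delta$, \eqref{eq:cov} gives $\Var S'\le Ct\delta^2$. By Chebyshev's inequality, Lemma \ref{lem:ann} and \eqref{eq:low} with $x=t\log d-A^2/8+1$,
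\[
\cD(t)\ge1-C/A^2-Ae^{1-A^2/8}-o(1).
\]
If $\lambda<1/A$, then $\Psi$ and every $\cD(t)$ lie in $[1-1/A,1]$. If $\lambda>A$, use $\Psi(\lambda,q)\le\lambda^{-1/2}$, which follows from $\Var Y\le2\lambda$, and the monotonicity of $\cD$. Both $\Psi$ and the distance of $p_\star$ are then at most $\sqrt{d/A}+o(1)$. Letting $A\to\infty$ completes the proof.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:be}]
We use the operator method of Nagaev \cite{Nag}. For complex $z$ put
\[
M_k(z)g(x)=\sum_{a^-=x}Q_k(a)e^{zf_k(a)}\sum_yR(a,y)g(y),
\]
so that $\bE e^{zS}=\pi(M_1(z)\cdots M_t(z)1)$. For $|z|\le1/2$, the hypothesis on $f_k$ gives $Q_k|e^{zf_k}-1|\le C|z|$. The matrix $\sum_{a^-=x}R(a,y)$ has row and column sums at most $\Lambda$, so $\|M_k(z)-M_k(0)\|\le C|z|$.

Group the operators in consecutive pairs, leaving the last one alone if $t$ is odd, and apply these blocks to $1$ from the right. Suppose that a block $M$ acts on $1+g$, where $\pi(g)=0$ and $\|g\|\le1$. Then $M(z)(1+g)=1+M(0)g+e$ with $\|e\|\le C|z|$. Also $\|M(0)g\|\le\rho$, because a single operator only ever meets $g=0$. So the result is $(1+\pi(e))(1+g')$, where $\pi(g')=0$ and
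\[
\|g'\|\le\frac{\rho+C|z|}{1-C|z|}\le1\qquad\text{for }|z|\le c.
\]
By induction, on this disc $\bE e^{zS}$ is a product of at most $t$ analytic factors, each within $1/2$ of $1$. It therefore has an analytic logarithm bounded by $t$.

Cauchy's estimates bound the Taylor remainder of this logarithm after the quadratic term by $Ct|z|^3$, on a smaller disc. Since $V\le Ct$, for real $|\xi|\le cV/t$ we obtain
\[
\big|\bE e^{i\xi(S-\bE S)}-e^{-V\xi^2/2}\big|\le Ct|\xi|^3e^{-V\xi^2/4}.
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Fel} now bounds the distance in the lemma by
\[
C\int t\xi^2e^{-V\xi^2/4}\,d\xi+\frac{Ct}{V^{3/2}}\le\frac{Ct}{V^{3/2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Suppose not. Then along some sequence of $N$ there are good configurations and kernels $Q\in\sQ_\eta$ with $\sigma_Q\to0$. We may assume that the type frequencies converge. By \eqref{eq:az} and the usual exploration, we may also choose these configurations so that the neighbourhoods of a uniform vertex converge in law to their branching process limit.

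In that limit, the forward and backward trees are independent multitype Galton--Watson trees, given the type of the root. Offspring numbers are bounded and at least $3$. The types of children are independent given the parent's type, and take every value with positive probability.

Let $Z_k^+(x)$ and $Z_k^-(x)$ count the paths of length $k$ from and to $x$. They have the same mean, with limit $z_k$. For a supercritical process with positive mean matrix and bounded offspring, the generation sizes divided by their means converge in $L^2$, to a limit that is positive on survival \cite[Chapter II, Section 9]{Har}, \cite{KS}. So in the limit trees $Z_k^\pm/z_k\to W^\pm>0$ in $L^2$, and $z_{k+1}/z_k$ tends to some $\varrho$.

Write $\mu=\mu_Q$, let $\bar f(x)$ be the entropy of one step from $x$, and put $u=\sum_{k\ge0}Q^k(\bar f-\mu)$. By Corollary \ref{cor:gap}, $\|u\|\le C$. The martingale decomposition of $S_t$ gives
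\[
\sigma_Q^2=\frac1N\sum_aQ(a)\big(\log Q(a)+\mu+u(a^-)-u(a^+)\big)^2.
\]
Fix $k$. As $Q\ge\eta$ and $\sigma_Q\to0$, for all but $o(N)$ vertices $x$, every path of length $k$ from $x$ to a vertex $y$ has weight $(1+o(1))e^{-k\mu+u(y)-u(x)}$.

For large $M$ let $g=e^{-u}\one_{u\ge-M}$, and let $\tilde Z(x)$ count the paths of length $k$ from $x$ that end in $\{u\ge-M\}$. For those $x$,
\[
Q^kg(x)=(1+o(1))e^{-k\mu-u(x)}\tilde Z(x).
\]
We have $\pi(g)\ge c$ and $\|Q^kg-\pi(g)\|\le Ce^M\rho^k$. By the Cauchy--Schwarz and Chebyshev inequalities,
\[
\pi(Z_k^+-\tilde Z)=\pi\big(Z_k^-\one_{u<-M}\big)\le(C'+o(1))z_k/M,
\]
with $C'$ independent of $k$ and $M$. Given $\varepsilon>0$, take $M$, then $k$, then $N$ large. Since $W^+>0$, we find that $\log Z_k^+-u$ is within $\varepsilon$ of a constant on all but $\varepsilon N$ vertices. Reversing the edges gives the same for $\log Z_k^-+u$.

Adding these two statements shows that $W^+W^-$ is almost surely constant. By conditional independence, each of $W^\pm$ is then a function of the type of the root. Write $W^+=b(\alpha)$. The branching recursion says that $\varrho\,b(\alpha)$ is almost surely the sum of $b$ over the types of the children. These types are independent and have full support, so $b$ is constant and every outdegree equals $\varrho$. Likewise every indegree equals $\varrho$. This contradicts irregularity.
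\end{proof}

\end{document}
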